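# A short proof of localization for the unitary Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamza, Joye and Stolz proved exponential decay of fractional moments, and dynamical localization, for the unitary Anderson model $U=DS$. Their main theorem concerns the band edges in any dimension. They also treat large disorder and dimension one. We give short self-contained proofs in all three regimes, under the original hypotheses. At a band edge, the real part of $D^*-\zeta S$ dominates a one-dimensional Laplacian plus a nonnegative Bernoulli potential. The required finite-volume estimate then follows from a telescoping sum and a geometric series.

## 1. Introduction

### The model and the theorems

Fix $0<t<1$, and put $r=\sqrt{1-t^2}$ and $\lambda_0=\arccos(r^2-t^2)$. On $\ell^2(\mathbb Z)$ let $S_0=U_eU_o$, where

$$
U_e=\bigoplus_{\{2n,2n+1\}}\begin{pmatrix}r&t\\-t&r\end{pmatrix},\qquad
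U_o=\bigoplus_{\{2n-1,2n\}}\begin{pmatrix}r&-t\\t&r\end{pmatrix}.
$$

Explicitly,

$$
\begin{aligned}
(S_0\psi)_{2n}&=rt\,\psi_{2n-1}+r^2\psi_{2n}+rt\,\psi_{2n+1}-t^2\psi_{2n+2},\\
(S_0\psi)_{2n+1}&=-t^2\psi_{2n-1}-rt\,\psi_{2n}+r^2\psi_{2n+1}-rt\,\psi_{2n+2}.
\end{aligned}\tag{1}
$$

The unitary Anderson model on $\ell^2(\mathbb Z^d)$ is

$$
U=DS,\qquad S=S_0^{\otimes d},\qquad De_x=e^{-i\theta_x}e_x .
$$

The phases $\theta_x$ are i.i.d., and their law $\mu$ has a bounded density: $d\mu\le M\,d\theta/2\pi$.

We write $T(x,y)=\langle e_x,Te_y\rangle$, with the inner product linear on the right, and $|x|$ for the maximum norm. The operator $S$ has range two, meaning that $S(x,y)=0$ for $|x-y|>2$. Let $G(z)=(U-z)^{-1}$.

**Theorem 1.** *Let $0<s<1$. In each case below there are $C,\alpha>0$ such that*

$$
\mathbb E|G(x,y;z)|^s\le Ce^{-\alpha|x-y|}\qquad(x,y\in\mathbb Z^d)\tag{2}
$$

*for all the indicated $z$ with $|z|\ne1$. The same holds for $UG(z)$.*

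* **(A) Band edges.** *Suppose $\operatorname{supp}\mu\subset[-a,a]$ and $\lambda:=a+d\lambda_0<\pi$. There is $\delta>0$ such that (2) holds whenever $\arg z$ is within $\delta$ of $\lambda$ or of $-\lambda$.*
* **(B) Large disorder.** *There is $t_0>0$ such that (2) holds for all $z$ and all $t<t_0$, with $C,\alpha$ independent of $t$.*
* **(C) One dimension.** *If $d=1$, then for each $t$, (2) holds for all $z$.*

When $\pm a\in\operatorname{supp}\mu$, the points $e^{\pm i\lambda}$ in (A) are the edges of the almost sure spectrum [HJS].

**Theorem 2.** *Let $I$ be a closed arc of the unit circle, or the whole circle. Suppose (2) holds, for some $s\in(0,1)$ and $\varepsilon>0$, whenever $1-\varepsilon<|z|<1$ and $z/|z|\in I$. Then*

$$
\mathbb E\sup_{|f|\le1}\big|\langle e_x,f(U)\mathbf 1_I(U)e_y\rangle\big|\le C'e^{-\alpha|x-y|/4},\tag{3}
$$

*where the supremum is over Borel functions. Almost surely the spectrum in $I$ is pure point, and $\sup_{n\in\mathbb Z}\big\||x|^pU^n\mathbf 1_I(U)\psi\big\|<\infty$ for all $p\ge0$ and all finitely supported $\psi$.*

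### Previous work

These theorems are due to Hamza, Joye and Stolz [HJS], except that (B) goes back to Joye [J1]. Part (A) is the main result of [HJS], their Theorem 3.5. Parts (B) and (C) are their Theorems 3.3 and 3.4. Theorem 2 combines their Theorem 3.2 with their Propositions 3.1 and 3.2. They state (A) for $s<1/3$ and (C) for some $s>0$; the extension to all $s<1$ is only an application of Hölder's inequality.

The only proof of (A) known to us is the one in Sections 8–14 of [HJS], to which the survey [J2] also refers. Later papers treat related models:

* Joye and Merkli [JM] use the fractional moment method of [HJS] for one-dimensional quantum walks.
* Bucaj et al. [B+] prove localization for CMV matrices with i.i.d. coefficients, using positivity and large deviations of the Lyapunov exponent.
* Joye, Schaefer and Warzel [JSW] give a more general passage from fractional moments to dynamics. It uses unitary finite-volume restrictions and interpolated eigenfunction correlators, and they apply it at large disorder.

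### What is new

The contribution of this paper is the proof. For (A) it rests on two observations.

1. The factorization $1-\zeta U=D(D^*-\zeta S)$ makes the randomness additive. At a band edge the real part of $D^*-\zeta S$ has an elementary lower bound (Lemma 3).
2. This bound survives compression to an arbitrary set. We can therefore give up unitarity in finite volume and estimate all subdomains at once, so that the iteration closes immediately. In [HJS], compression is used only for the exterior of a box.

| Ingredient in [HJS] | Replacement here |
|---|---|
| Rank-two formulas and dissipative matrices (§4) | The mean value property |
| Unitary Neumann conditions, their spectra, the Feynman–Hellmann formula, bracketing, Lifshits tails (§§8–10, 12) | Lemma 3 and a telescoping sum |
| Combes–Thomas estimate (§11) | A geometric series |
| Two resampling arguments (§13) | One conditional expectation |
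| Positivity and continuity of the Lyapunov exponent and a negative moment bound, all quoted from other works (§7) | The norm of one compact operator |

The complete proof of (A) is in Sections 2 and 3. No result about random operators is quoted anywhere in the proofs.

Several techniques are borrowed. The fractional moment method is due to Aizenman and Molchanov [AM], and Lemma 2 is a finite-volume criterion of the kind introduced in [ASFH]. Lemma 1 is the classical proof of Kolmogorov's inequality, an inequality used for random CMV matrices in [S]. Poincaré inequalities are a familiar route to ground state bounds (see, e.g., [AHP]), as is polynomial approximation to the decay of inverses of band matrices [DMS]. Section 4 combines the Schur algorithm with an operator norm argument in the spirit of [KS, SVW]. Section 5 follows Graf's strategy [G], as does [HJS], with a shorter proof of the second moment bound.

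## 2. A finite-volume criterion

For $|\zeta|<1$ put $A=\zeta U$ and $R=R(\zeta)=(1-A)^{-1}$. Then

$$
\begin{aligned}
G(z)&=-z^{-1}R(1/z), & UG(z)&=1-R(1/z) &&(|z|>1),\\
G(z)&=(R(\bar z)U)^*, & UG(z)&=1+zG(z)=R(\bar z)^* &&(|z|<1).
\end{aligned}\tag{4}
$$

Since $U$ has range two, Theorem 1 follows once we prove

$$
\mathbb E|R(x,y;\zeta)|^s\le Ce^{-\alpha|x-y|}\tag{5}
$$

uniformly for $|\zeta|<1$, with $\arg\zeta$ near $\pm\lambda$ in case (A).

For $X\subset\mathbb Z^d$ let $P_X$ be the projection onto $\ell^2(X)$. Let $R_X$ be the inverse of $1-P_XAP_X$ on $\ell^2(X)$, extended by zero. It exists because $\|A\|<1$, and it depends only on the phases in $X$. For $Y\subset X$, the resolvent identity reads

$$
P_YR_X=R_Y+R_YAP_{X\setminus Y}R_X,\qquad
R_XP_Y=R_Y+R_XP_{X\setminus Y}AR_Y.\tag{6}
$$

We use $|\sum a_j|^s\le\sum|a_j|^s$ without comment.

**Lemma 1.** *Let $0<s<1$. For all $X,x,y$ and $|\zeta|<1$, the expectation of $|R_X(x,y)|^s$ over $\theta_x$ and $\theta_y$, with all other phases fixed, is at most $C_s:=4M^2/\cos(\pi s/2)$.*

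*Proof.* We may assume $x,y\in X$. Replace $e^{-i\theta_x},e^{-i\theta_y}$ by complex variables $\omega_x,\omega_y$ (a single variable if $x=y$). On a neighbourhood of the closed unit polydisc we still have $\|A\|<1$.

For $0\neq\phi\in\operatorname{span}(e_x,e_y)$, put $\psi=R_X\phi$ and $F=\langle\phi,\psi\rangle$. Then $F$ is holomorphic, and

$$
\operatorname{Re}F=\|\psi\|^2-\operatorname{Re}\langle A\psi,\psi\rangle>0.
$$

Hence $\cos(\pi s/2)|F|^s\le\operatorname{Re}(F^s)$. At the origin, rows $x$ and $y$ of $A$ vanish, so $\psi$ and $\phi$ agree at $x$ and $y$, and $F=\|\phi\|^2$. By the mean value property, the average of $|F|^s$ over uniform phases is at most $\|\phi\|^{2s}/\cos(\pi s/2)$. Passing to $\mu$ costs at most a factor $M^2$.

If $x=y$, take $\phi=e_x$. Otherwise use $R_X(x,y)=\frac14\sum_{j=0}^3i^{-j}\langle\phi_j,R_X\phi_j\rangle$, where $\phi_j=e_x+i^je_y$. ∎

By (4), and since $\|G(z)\|\le2$ for $|z|\le\frac12$, this also gives the a priori bound for $G$ in [HJS, Theorem 3.1].

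Let $Q_L(x)=\{u:|u-x|\le L\}$.

**Lemma 2.** *Fix $s$, $\zeta$ and an integer $L\ge0$. Suppose that for every $x$ and every $B\subset Q_L(x)$,*

$$
\sum_{u\in B}\ \sum_{u'\notin Q_L(x)}\mathbb E|R_B(x,u)|^s\,|S(u,u')|^s\le\frac1{2C_s(10L+25)^d}.\tag{7}
$$

*Then $\mathbb E|R(x,y)|^s\le2C_s\,2^{-|x-y|/(L+4)}$ for all $x,y$.*

*Proof.* For $n\ge0$ let

$$
\tau(n)=\sup\{\mathbb E|R_X(x,y)|^s:\ X\subset\mathbb Z^d,\ |x-y|\ge n\}\le C_s.
$$

It suffices to show that $\tau(n+L+4)\le\tau(n)/2$.

Take $x,y\in X$ with $|x-y|\ge n+L+4$. Split $X$ into an inner part, an outer part and a shell:

$$
B=X\cap Q_L(x),\qquad O=X\setminus Q_{L+2}(x),\qquad \Gamma=X\setminus(B\cup O).
$$

The operator $A$ has no matrix elements between $B$ and $O$. The first identity in (6) with $Y=B$, followed by the second with $Y=O$, therefore gives

$$
P_BR_XP_O=R_BA\,P_\Gamma R_XP_\Gamma\,AR_O.
$$

Consequently

$$
|R_X(x,y)|^s\le\sum_{u\in B,\ u',v'\in\Gamma,\ v\in O}
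|R_B(x,u)S(u,u')|^s\,|R_X(u',v')|^s\,|S(v',v)R_O(v,y)|^s.
$$

In each term, average first over $\theta_{u'}$ and $\theta_{v'}$. Only the middle factor depends on them, and Lemma 1 bounds its average by $C_s$. The other two factors are independent.

At most $5^d(2L+5)^d$ pairs $(v',v)$ contribute. Each has $|v-x|\le L+4$, so $|v-y|\ge n$ and the last factor has expectation at most $\tau(n)$. Now (7) gives $\mathbb E|R_X(x,y)|^s\le\tau(n)/2$. ∎

**Proof of Theorem 1(B).** By (1), the off-diagonal entries of $S$ have modulus at most $t$. For $L=0$ the left side of (7) is thus at most $5^dC_st^s$, and (7) holds for small $t$. ∎

## 3. The band edges

Assume the hypotheses of (A), and let $\zeta_0=e^{\pm i\lambda}$. Put

$$
\mathbf n=(2,0,\dots,0),\qquad(\nabla\psi)(x)=\psi(x+\mathbf n)-\psi(x).
$$

For an operator $T$, write $\operatorname{Re}T=(T+T^*)/2$.

**Lemma 3.** *There is $c\in(0,1)$ such that the random set $Z=\{x:\cos\theta_x\ge\cos a+c\}$ contains each site with probability at least $\frac12$ and, almost surely,*

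$$
\operatorname{Re}(D^*-\zeta_0S)\ge c\,(\nabla^*\nabla+P_Z).\tag{8}
$$

*Proof.* The terms containing $rt$ in (1) cancel in $S_0+S_0^*$. So on $\ell^2(\mathbb Z)$,

$$
\operatorname{Re}S_0=\cos\lambda_0+\tfrac{t^2}2\nabla^*\nabla .
$$

In particular, the spectrum of $S_0$ lies in $\{e^{i\vartheta}:|\vartheta|\le\lambda_0\}$. Taking the logarithm of each tensor factor, we get $S=e^{i(\Theta_1+\dots+\Theta_d)}$. Here the $\Theta_j$ are commuting self-adjoint operators with $\|\Theta_j\|\le\lambda_0$, and $\cos\Theta_1-\cos\lambda_0=\frac{t^2}2\nabla^*\nabla$.

For numbers $\vartheta_j\in[-\lambda_0,\lambda_0]$ put $\kappa=\sum_j(\lambda_0\pm\vartheta_j)\in[0,2d\lambda_0]$, with the same sign as in $\zeta_0$. Then

$$
\cos a-\operatorname{Re}\big(\zeta_0e^{i\sum\vartheta_j}\big)
=\cos a-\cos(a+\kappa)
=2\sin\!\big(a+\tfrac\kappa2\big)\sin\tfrac\kappa2\ \ge\ c_0\kappa
$$

for a constant $c_0>0$, because $a+\frac\kappa2\in[a,\lambda]\subset(0,\pi)$ and $\frac\kappa2\le d\lambda_0<\pi$. Moreover,

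$$
\kappa\ge\lambda_0-|\vartheta_1|\ge\cos\vartheta_1-\cos\lambda_0.
$$

By the spectral theorem,

$$
\cos a-\operatorname{Re}(\zeta_0S)\ge\tfrac12c_0t^2\,\nabla^*\nabla.
$$

Finally, $\cos\theta_x>\cos a$ almost surely. Choose $c\le c_0t^2/2$ so small that $\mathbb P(x\in Z)\ge\frac12$, and add the inequality $\operatorname{Re}D^*-\cos a\ge cP_Z$. ∎

**Proof of Theorem 1(A).** For a large integer $\ell$ put

$$
L=\ell^5,\qquad\eta=\frac c{4\ell^2}.
$$

We verify (7) for all $|\zeta|<1$ with $|\zeta-\zeta_0|\le\eta$. Fix $x$ and $B\subset Q_L(x)$.

*Step 1: a lower bound with high probability.* Let $\mathcal E$ be the event that, for every $u\in Q_L(x)$, at least one of the sites $u,u+\mathbf n,\dots,u+(\ell-1)\mathbf n$ lies in $Z$. By independence and a union bound,

$$
\mathbb P(\mathcal E^c)\le(2L+1)^d\,2^{-\ell}.
$$

Suppose $\mathcal E$ occurs, and let $\psi$ be supported in $B$. For $u\in B$, telescoping from $u$ to the first such site in $Z$ gives

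$$
|\psi(u)|\le\sum_{j=0}^{\ell-1}\big(|\nabla\psi|+|P_Z\psi|\big)(u+j\mathbf n).
$$

Taking $\ell^2$ norms gives $\|\psi\|\le\ell(\|\nabla\psi\|+\|P_Z\psi\|)$. By (8),

$$
\operatorname{Re}\langle\psi,(D^*-\zeta_0S)\psi\rangle\ge\frac c{2\ell^2}\|\psi\|^2=2\eta\|\psi\|^2.
$$

So on $\mathcal E$, the operator $K=P_B(D^*-\zeta S)P_B$ on $\ell^2(B)$ satisfies $\operatorname{Re}K\ge\eta$ and $\|K\|\le2$.

*Step 2: a geometric series.* Put $W=1-\eta K/4$. On $\mathcal E$,

$$
W^*W=1-\tfrac\eta2\operatorname{Re}K+\tfrac{\eta^2}{16}K^*K\le1-\tfrac{\eta^2}4.
$$

Thus $\|W\|\le1-\eta^2/8$ and $K^{-1}=\frac\eta4\sum_{n\ge0}W^n$. Since $R_B=K^{-1}D^*$ on $\ell^2(B)$, and $W$ has range two,

$$
|R_B(x,u)|\le\frac\eta4\sum_{n\ge|x-u|/2}\Big(1-\frac{\eta^2}8\Big)^n\le\frac2\eta\,e^{-\eta^2|x-u|/16}\qquad\text{on }\mathcal E.
$$

*Step 3: the criterion.* Fix $\sigma\in(s,1)$. On $\mathcal E^c$ use Hölder's inequality and Lemma 1. For $|u-x|\ge L-1$ we obtain

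$$
\mathbb E|R_B(x,u)|^s\le\Big(\frac2\eta\Big)^se^{-s\eta^2(L-1)/16}+C_\sigma^{s/\sigma}\big((2L+1)^d2^{-\ell}\big)^{1-s/\sigma}.
$$

Since $\eta^2L=c^2\ell/16$, this is exponentially small in $\ell$. Only such $u$ contribute to (7), and there are at most $5^d(2L+1)^d$ nonzero terms. So (7) holds for large $\ell$, uniformly in $x$, $B$ and $\zeta$. Fix such an $\ell$. Lemma 2 gives (5) for $|\zeta-\zeta_0|\le\eta$.

Put $\delta=\eta/2$, and let $\arg\zeta$ be within $\delta$ of $\arg\zeta_0$. If $1-\delta\le|\zeta|<1$, then $|\zeta-\zeta_0|\le\eta$ and we are done. If $|\zeta|<1-\delta$, the series $R=\sum_n\zeta^nU^n$ gives $|R(x,y)|\le\delta^{-1}(1-\delta)^{|x-y|/2}$. ∎

## 4. One dimension

For $|u|\le1$ define

$$
h(u)=\frac{r-u}{1-ru},\qquad w(u)=\frac t{|1-ru|}=|h'(u)|^{1/2}.
$$

The Möbius map $h$ preserves the closed unit disc and the unit circle $\mathbb S$. Let $m$ be normalized arc length on $\mathbb S$.

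**Lemma 4.** *For $|\zeta|,|u|\le1$ put $g_1=\zeta e^{-i\theta_1}u$ and $g_{j+1}=\zeta e^{-i\theta_{j+1}}h(g_j)$. There is $\gamma<1$, depending only on $t$ and $\mu$, such that*

$$
\Phi_n(\zeta,u):=\mathbb E\prod_{j=1}^nw(g_j)\le M\gamma^{\lfloor(n-1)/2\rfloor}\qquad(n\ge1).
$$

*Proof.* The product is the modulus of a function of $(\zeta,u)$ that is holomorphic near the closed bidisc. It is therefore bounded by the Poisson integral of its values on $\mathbb S^2$. Taking expectations, we see that it suffices to treat $\zeta,u\in\mathbb S$.

On $L^2(\mathbb S,m)$ define

$$
\mathcal Vf=w\cdot(f\circ h),\qquad \mathcal Jf(u)=f(\zeta u),\qquad \mathcal Kf(u)=\int f(e^{-i\theta}u)\,d\mu(\theta).
$$

Conditioning on $\theta_1$ gives, by induction, $\Phi_n(\zeta,\cdot)=(\mathcal{JKV})^n1$. The operator $\mathcal V$ is unitary by a change of variables. The operator $\mathcal J$ is unitary and commutes with $\mathcal K$. Also $\|\mathcal Kf\|_\infty\le M\|f\|_2$. Since $(\mathcal{JKV})^2=\mathcal J(\mathcal{KVK})\mathcal{JV}$, the stated bound holds with $\gamma=\|\mathcal{KVK}\|$.

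It remains to show that $\gamma<1$. The operator $\mathcal K$ multiplies $u^k$ by $\int e^{-ik\theta}d\mu(\theta)$. Since $\mu$ has a density, these numbers tend to zero and have modulus less than one for $k\ne0$. So $\mathcal K$ is a compact contraction, and $\|\mathcal Kf\|<\|f\|$ unless $f$ is constant.

By compactness, the norm of $\mathcal{KVK}$ is attained at a unit vector $f$. If this norm were one, both $f$ and $\mathcal Vf$ would be constant. That is impossible, because $w$ is not constant on $\mathbb S$. ∎

**Proof of Theorem 1(C).** Solving two linear equations shows that, for $|f|\le1$ and either sign,

$$
\binom{p'}{q'}=\begin{pmatrix}r&\pm t\\\mp t&r\end{pmatrix}\binom pq,\quad q=fq'
\quad\Longrightarrow\quad p'=h(f)p,\quad|q'|=w(f)|p|.\tag{9}
$$

The reflection $k\mapsto1-k$ only changes these signs in $U_e$ and $U_o$, and Lemma 1 covers $x=y$. So assume $x>y$.

Take an even $N>x$, and let $X=\{k:k<N\}$. Put

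$$
\psi=R_Xe_y,\qquad\varphi=U_o\psi,\qquad\chi=U_e\varphi,\qquad\xi_k=\zeta e^{-i\theta_k}.
$$

Then $\psi_N=0$, and $\psi_k=\xi_k\chi_k$ for $y<k<N$.

Each pair $\{k,k+1\}$ carries one block of $U_e$ or $U_o$. Call its input $(p_k,q_{k+1})$ and its output $(p'_k,q'_{k+1})$. Explicitly:

| | $p_k$ | $p'_k$ | $q_k$ | $q'_k$ | Relations for $y<k<N$ |
|---|---|---|---|---|---|
| $k$ even | $\varphi_k$ | $\chi_k$ | $\psi_k$ | $\varphi_k$ | $q_k=\xi_kp'_k,\ \ p_k=q'_k$ |
| $k$ odd | $\psi_k$ | $\varphi_k$ | $\varphi_k$ | $\chi_k$ | $q_k=p'_k,\ \ p_k=\xi_kq'_k$ |

Define points of the unit disc by $f_N=0$ and $f_k=\xi_kh(f_{k+1})$. We have $q_N=0=f_Nq'_N$. By (9) and the table, downward induction gives

$$
q_k=f_kq'_k,\qquad|q'_{k+1}|\le w(f_{k+1})|q'_k|\qquad(y<k<N).
$$

The value $\psi_x$ equals $p_x$ or $q_x$, and both have modulus at most $|q'_x|$. Hence

$$
|R_X(x,y)|\le|q'_{y+1}|\,\Pi,\qquad\Pi=\prod_{k=y+2}^xw(f_k).
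$$

Condition on the phases to the right of $x$, which determine $f_{x+1}$. Lemma 4, with $u=h(f_{x+1})$, gives $\mathbb E\Pi\le C\gamma^{(x-y)/2}$. The number $q'_{y+1}$ is a combination of at most four entries of $R_X$, with coefficients of modulus at most one. By Hölder's inequality and Lemma 1,

$$
\mathbb E|R_X(x,y)|^{1/3}\le\big(\mathbb E|q'_{y+1}|^{1/2}\big)^{2/3}(\mathbb E\Pi)^{1/3}\le C'\gamma^{(x-y)/6}.
$$

As $N\to\infty$, the Neumann series shows that $R_X(x,y)\to R(x,y)$. Fatou's lemma gives (5) for $s=1/3$, uniformly in $|\zeta|<1$. Smaller $s$ follow from Jensen's inequality. For larger $s$, use Hölder's inequality to interpolate with Lemma 1 at an exponent in $(s,1)$. ∎

## 5. Dynamical localization

**Lemma 5.** *For $|\zeta|<1$ and $0<s<1$,*

$$
(1-|\zeta|^2)\,\mathbb E\|Re_y\|^2\le M,\qquad
(1-|\zeta|^2)\,\mathbb E|R(x,y)|^2\le2M\,\mathbb E|R(x,y)|^s.
$$

*Proof.* Let $Y=\mathbb Z^d\setminus\{y\}$, and put $\psi=e_y+R_YAe_y$ and $b=\zeta(S\psi)(y)$. Neither $\psi$ nor $b$ depends on $\theta_y$.

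The vectors $A\psi$ and $\psi$ agree on $Y$. At $y$ their values are $be^{-i\theta_y}$ and $1$. Since $\|A\psi\|=|\zeta|\|\psi\|$, it follows that

$$
1-|b|^2=(1-|\zeta|^2)\|\psi\|^2>0,\qquad Re_y=\frac\psi{1-be^{-i\theta_y}}.
$$

Therefore

$$
(1-|\zeta|^2)|R(x,y)|^2=\frac{1-|b|^2}{|1-be^{-i\theta_y}|^2}\cdot\frac{|\psi(x)|^2}{\|\psi\|^2}.
$$

The first factor is a Poisson kernel, so its expectation over $\theta_y$ is at most $M$. The second factor does not depend on $\theta_y$ and sums to one over $x$. This proves the first bound. For the second, use $\|\psi\|\ge1$ to get

$$
\frac{|\psi(x)|^2}{\|\psi\|^2}\le\frac{|\psi(x)|^s}{\|\psi\|^s}\le|\psi(x)|^s\le2|R(x,y)|^s.\qquad∎
$$

**Proof of Theorem 2.** Let $\nu_{xy}$ be the complex spectral measure of $U$ for the pair $e_x,e_y$. The supremum in (3) is the total variation $|\nu_{xy}|(I)$.

For fixed $z\in\mathbb S$ and $0<\rho<1$, the spectral theorem and Lemma 5 give

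$$
\mathbb E\,\nu_{yy}(\{z\})\le(1-\rho)^2\,\mathbb E\|R(\rho\bar z)e_y\|^2\le M(1-\rho).
$$

Letting $\rho\uparrow1$, we see that almost surely the endpoints of $I$ are not eigenvalues.

The Poisson integrals of a continuous function $f$ converge to it uniformly. By the spectral theorem,

$$
\int f\,d\nu_{xy}=\lim_{\rho\uparrow1}\int_{\mathbb S}f(z)\,(1-\rho^2)\,\langle R(\rho\bar z)e_x,R(\rho\bar z)e_y\rangle\,dm(z).
$$

Take the supremum over continuous $f$ with $|f|\le1$ that are supported in the interior of $I$. (Countably many $f$ suffice, so this supremum is measurable.) Almost surely,

$$
|\nu_{xy}|(I)\le\liminf_{\rho\uparrow1}\int_I\sum_u(1-\rho^2)\,|R(u,x;\rho\bar z)|\,|R(u,y;\rho\bar z)|\,dm(z).
$$

By (4), $R(\rho\bar z)=1+\rho\bar z\,G(\rho z)^*$. So the hypothesis gives (5) at $\zeta=\rho\bar z$, for $z\in I$ and $\rho>1-\varepsilon$, with the same $\alpha$. Fatou's lemma, the Cauchy–Schwarz inequality and Lemma 5 now give

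$$
\mathbb E|\nu_{xy}|(I)\le C\sum_ue^{-\alpha(|u-x|+|u-y|)/2}\le C'e^{-\alpha|x-y|/4}.
$$

This is (3).

It follows that almost surely $\sum_x(1+|x|)^p|\nu_{xy}|(I)<\infty$ for all $y$ and $p$. This sum bounds $\big\||x|^pU^n\mathbf 1_I(U)e_y\big\|$ for every $n$, which proves the moment bound.

Finally, let $\phi$ be the component of $\mathbf 1_I(U)e_y$ in the continuous subspace of $U$. For every $n$,

$$
\|\phi\|^2=\sum_x|\langle e_x,U^n\phi\rangle|^2.
$$

The term indexed by $x$ is at most $|\nu_{xy}|(I)^2$. Its Cesàro means in $n$ tend to zero by Wiener's lemma, which says that the squared moduli of the Fourier coefficients of a finite atomless measure have Cesàro limit zero. Dominated convergence gives $\phi=0$. Since this holds for every $y$, the spectrum in $I$ is pure point. ∎
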